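\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}

\title[Matlis duals of torsion $\mathcal D$-modules]{A short proof that Matlis duals of torsion $\mathcal D$-modules have full support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be a formal power series ring over a field of characteristic zero. Mahmut\c cepo\u glu recently proved that the Matlis dual of a nonzero $R$-torsion $\D$-module has $(0)$ as an associated prime, which settles the Lyubeznik--Y{\i}ld{\i}r{\i}m conjecture in equicharacteristic zero. We give a short elementary proof, based on the Leibniz rule, Krull's intersection theorem and linear algebra. The argument also shows that, for power series over any infinite field, the same conclusion holds for every faithful torsion module.
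\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic zero and an integer $n\geq1$. We work over $R=k[[x_1,\ldots,x_n]]$, with maximal ideal $\m$, and denote by $E$ the injective hull of $R/\m$. The Matlis dual of an $R$-module $M$ is $D(M)=\Hom_R(M,E)$. By a $\D$-module we mean a left module over the ring $\D$ of $k$-linear differential operators on $R$.

Following work of Hellus \cite{Hel}, Lyubeznik and Y{\i}ld{\i}r{\i}m \cite{LY} conjectured that $(0)$ is associated to the Matlis dual of $H^i_I(A)$ whenever $A$ is regular local, $I\neq0$ and $H^i_I(A)\neq0$. They proved this in characteristic $p>0$; see \cite{Zha} for an extension and \cite{BE} for related work. In mixed characteristic the statement is false \cite{DSZ}. The case of equicharacteristic zero was settled by Mahmut\c cepo\u glu, as a consequence of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Mah}}]\label{main}
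For every nonzero $\D$-module $\M$ with $(0)\notin\Ass_R(\M)$, one has $(0)\in\Ass_R D(\M)$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{main}, in the same generality. The only earlier proof we know is that of \cite{Mah}. It makes the dual of a cyclic submodule into a complete metric space and applies the Baire category theorem. To obtain the necessary open dense sets, it uses the $\D$-module structure on the dual, localization at an associated prime, an injectivity lemma of Switala and Zhang, and Chevalley's theorem. Our proof uses none of these.

We argue in three steps. Differentiation gives finite-dimensional subquotients of $\M$ with annihilators in arbitrarily high powers of $\m$. A vector generating a submodule of largest dimension in such a subquotient lifts to a single element of $\M$ with small annihilator. Finally, if $D(\M)$ were torsion, these elements would allow us to hit the generators of $E$ one at a time. This would give a surjection $\M\to E$, and such a map is not a torsion element of $D(\M)$.

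Several of the ideas have earlier sources. Differentiating a power series until it becomes a unit is a standard device, also used in \cite[Lemma 3.4]{Mah}. The second step is an instance of Flanders's lemma on matrices of maximal rank \cite{Fla}; see also \cite[Lemma 2.3]{dSP}. The existence of elements with small annihilators was proved by other means in \cite[Proposition 3.5 and Remark 3.6]{Mah}. The plan of building a map to $E$ by successive corrections, controlled by the order of power series, comes from \cite{LY}. What we add is the elementary route to small annihilators, and a correction step in which one element of $R$ kills everything constructed so far.

In Section \ref{apps} we recall how the conjecture follows, and we show that the $\D$-module structure can be replaced by faithfulness.

\section{Preliminaries}
This section lists the standard facts that we use. Annihilators are always taken in $R$. As $R$ is a domain, the condition $(0)\notin\Ass_R(M)$ says that $M$ is \emph{torsion}: each element is killed by a nonzero element of $R$.

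Write $\partial_l=\partial/\partial x_l$, and $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}$ for $\alpha\in\mathbb N^n$. The $\partial_l$ act on a $\D$-module $\M$ as commuting operators satisfying the Leibniz rule
\[
\partial_l(gv)=\partial_l(g)v+g\,\partial_lv\qquad(g\in R,\ v\in\M).
\]

For $g\in R$, let $o(g)=\sup\{r:g\in\m^r\}$. Comparing terms of lowest degree gives $o(fg)=o(f)+o(g)$. Krull's intersection theorem says that $\bigcap_t\m^tF=0$ for every finitely generated $R$-module $F$ \cite[Theorem 8.10]{Mat}.

The module $E$ is injective and faithful, and it is the union of the finite length submodules $(0:_E\m^r)$ \cite[Theorems 18.4 and 18.6]{Mat}. In particular, $E$ is countably generated.

\section{Proof of Main Result}\label{proof}
We prove two lemmas, combine them to find elements with small annihilators, and then deduce Theorem \ref{main}.

\begin{lemma}\label{subquotient}
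Let $\M$ be a nonzero $\D$-module and let $d\geq1$. Then $\M$ has an $R$-module subquotient $V$ with $\dim_kV<\infty$ and $\ann(V)\subseteq\m^d$.
\end{lemma}

\begin{proof}
Fix $0\neq u\in\M$ and put $F_i=\sum_{|\alpha|\leq i}R\,\partial^\alpha u$. By Krull's theorem there is $s\geq d$ with $u\notin\m^{s-d}F_{2d}$. Take $V=F_d/\m^sF_d$, and let $g\in\ann(V)$. We claim that
\[
\partial^\alpha(g)\,F_{d-j}\subseteq\m^{s-j}F_{d+j}\qquad\text{whenever }|\alpha|=j<d.
\]
For $j=0$ this says that $gV=0$. The inductive step follows from the identity $\partial_l(h)v=\partial_l(hv)-h\,\partial_lv$, with $h=\partial^\alpha(g)$ and $v\in F_{d-j-1}$. Indeed, $hv$ and $h\,\partial_lv$ lie in $\m^{s-j}F_{d+j}$, and $\partial_l$ maps this module into $\m^{s-j-1}F_{d+j+1}$.

Thus $\partial^\alpha(g)u\in\m^{s-d}F_{2d}$ for all $|\alpha|<d$, so none of these $\partial^\alpha(g)$ is a unit. The constant term of $\partial^\alpha(g)$ is $\alpha!$ times the coefficient of $x^\alpha$ in $g$. Since $k$ has characteristic zero, $g\in\m^d$.
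\end{proof}

The next lemma is Flanders's maximal rank argument, applied to the linear maps $R\to V$, $a\mapsto av$.

\begin{lemma}\label{generic}
Let $V$ be an $R$-module with $\dim_kV<\infty$, and choose $v\in V$ with $\dim_kRv$ as large as possible. If $g\in R$ and $gv=0$, then $g^2V=0$.
\end{lemma}

\begin{proof}
It suffices to show that $gV\subseteq Rv$. Suppose that $gw\notin Rv$ for some $w\in V$, and let $a_1v,\ldots,a_mv$ be a $k$-basis of $Rv$. For $t\in k$, consider the $m+1$ vectors
\[
a_1(v+tw),\ \ldots,\ a_m(v+tw),\ gw.
\]
They are linearly independent at $t=0$, so one of their maximal minors is a nonzero polynomial in $t$. As $k$ is infinite, they are independent for some $t\neq0$. For this $t$ they all lie in $R(v+tw)$, because $gw=t^{-1}g(v+tw)$. This contradicts the choice of $v$.
\end{proof}

\begin{proposition}\label{small}
Let $\M$ be a nonzero $\D$-module. For each $r\geq1$, some $w\in\M$ satisfies $\ann(w)\subseteq\m^r$.
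\end{proposition}

\begin{proof}
Take $V$ as in Lemma \ref{subquotient} with $d=2r$, take $v\in V$ as in Lemma \ref{generic}, and lift $v$ to $w\in\M$. If $gw=0$, then $g^2\in\ann(V)\subseteq\m^{2r}$, so $g\in\m^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis $\M$ is torsion. Suppose that $D(\M)$ is torsion too, and let $e_1,e_2,\ldots$ generate $E$. Starting with $\varphi_0=0$, we construct $v_j\in\M$ and $\varphi_j\in D(\M)$ such that
\begin{equation}\label{hit}
\varphi_j(v_i)=e_i\qquad\text{for }1\leq i\leq j.
\end{equation}

Assume this has been done up to $j-1$. Since both modules are torsion, there is a nonzero $f\in R$ that kills $v_1,\ldots,v_{j-1}$ and $\varphi_{j-1}$. Choose $r\geq1$ with $\m^re_j=0$, and use Proposition \ref{small} to choose $w\in\M$ with $\ann(w)\subseteq\m^{r+2o(f)}$. By additivity of the order,
\[
\ann(f^2w)\subseteq\m^r\subseteq\ann(e_j).
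\]
As $E$ is injective, there is therefore $\psi\in D(\M)$ with $\psi(f^2w)=e_j$. Set
\[
v_j=fw,\qquad\varphi_j=\varphi_{j-1}+f\psi.
\]
The map $f\psi$ kills $v_1,\ldots,v_{j-1}$ and sends $v_j$ to $e_j$, while $\varphi_{j-1}(v_j)=(f\varphi_{j-1})(w)=0$. This gives \eqref{hit}.

By \eqref{hit}, every $R$-linear relation among the $v_i$ also holds among the $e_i$. Hence $v_i\mapsto e_i$ defines a surjection $\sum_iRv_i\to E$, which extends to a surjection $\varphi\colon\M\to E$. Then $\ann(\varphi)=\ann(E)=0$, contrary to the assumption that $D(\M)$ is torsion.
\end{proof}

\begin{remark}\label{inputs}
The operators $\partial_l$ enter only in Lemma \ref{subquotient}. The rest of the section applies to any torsion $R$-module satisfying the conclusion of that lemma for all $d$, and it requires only that $k$ be infinite.
\end{remark}

\section{Applications}\label{apps}
For completeness, we first repeat the deduction of the conjecture given in \cite[Theorem 4.1]{Mah}.

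\begin{theorem}
Let $I$ be a nonzero ideal of a regular local ring $A$ containing $\mathbb Q$. If $H=H^i_I(A)$ is nonzero, then $(0)$ is an associated prime of the Matlis dual of $H$ over $A$.
\end{theorem}

\begin{proof}
The hypotheses force $\dim A\geq1$. By Cohen's theorem we may identify the completion of $A$ with a ring $R$ as above, and $E$ is then also the injective hull of the residue field over $A$. By faithful flatness, $\M=H\otimes_AR\cong H^i_{IR}(R)$ is nonzero. It is a $\D$-module \cite[Section 2]{Lyu}, and it is torsion because each element is killed by a power of $I$. Theorem \ref{main} gives an element of $\Hom_R(\M,E)\cong\Hom_A(H,E)$ with zero annihilator in $R$, and hence in $A$.
\end{proof}

Remark \ref{inputs} leads to a criterion that involves no differential operators. In the terminology of Z\"oschinger \cite{Zos}, it determines when $(0)$ is a coassociated prime of a torsion module. For this extension we use Chevalley's theorem \cite[Exercise 8.7]{Mat}, applied to a quotient of $R$: if $J_1\supseteq J_2\supseteq\cdots$ are ideals of $R$ with intersection $J$, then for each $d$ some $J_t$ lies in $J+\m^d$.

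\begin{theorem}
Allow $k$ to be an infinite field of any characteristic, and let $M$ be a torsion module over $R=k[[x_1,\ldots,x_n]]$. Then $(0)\in\Ass_RD(M)$ if and only if $\ann(M)=0$.
\end{theorem}

\begin{proof}
The condition is necessary, since $\ann(M)$ kills $D(M)$. Conversely, assume that $\ann(M)=0$. By Remark \ref{inputs}, it is enough to find, for each $d$, a finite-dimensional subquotient of $M$ with annihilator in $\m^d$.

Since $R/\m^t$ is Artinian, for each $t\geq1$ we can choose a finitely generated submodule $G_t\subseteq M$ for which $\ann(G_t)+\m^t$ is minimal. Enlarging $G_t$ within the finitely generated submodules leaves this ideal unchanged, so we may assume that $G_1\subseteq G_2\subseteq\cdots$. If $g$ kills every $G_t$, then for all $v\in M$ and all $t$,
\[
g\in\ann(G_t+Rv)+\m^t\subseteq\ann(v)+\m^t.
\]
Krull's theorem gives $gv=0$ for all $v$, so $g=0$. By Chevalley's theorem, some $G=G_t$ therefore has $\ann(G)\subseteq\m^d$.

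The descending ideals $\ann(G/\m^sG)$ have intersection $\ann(G)$, again by Krull's theorem. A second application of Chevalley's theorem gives $s$ with $\ann(G/\m^sG)\subseteq\m^d$, and $G/\m^sG$ is the required subquotient.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} A.~F. Boix and M. Eghbali, \emph{On Hellus--Lyubeznik--Yildirim's conjecture of local cohomology modules}, arXiv:2606.07518.

\bibitem{DSZ} R. Datta, N. Switala and W. Zhang, \emph{Annihilators of $D$-modules in mixed characteristic}, Math. Res. Lett. \textbf{30} (2023).

\bibitem{Fla} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Hel} M. Hellus, \emph{Local cohomology and Matlis duality}, Habilitationsschrift, Universit\"at Leipzig, arXiv:math/0703124.

\bibitem{Lyu} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

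\bibitem{LY} G. Lyubeznik and T. Y{\i}ld{\i}r{\i}m, \emph{On the Matlis duals of local cohomology modules}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3715--3720.

\bibitem{Mah} T. Mahmut\c cepo\u glu, \emph{On the Matlis duals of $\D$-modules in characteristic zero}, arXiv:2611.21166.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{dSP} C. de Seguins Pazzis, \emph{Local linear dependence seen through duality I}, arXiv:1306.1845.

\bibitem{Zha} W. Zhang, \emph{$F^e$-modules with applications to $D$-modules}, arXiv:2212.14799.

\bibitem{Zos} H. Z\"oschinger, \emph{\"Uber koassoziierte Primideale}, Math. Scand. \textbf{63} (1988), 196--211.
\end{thebibliography}
\end{document}
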